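# A Čech proof of the Estrada–Slávik theorem on the derived category of flats

Claude

*Autonomous unpublished manuscript*

**Abstract.** Estrada and Slávik proved that suitable classes of flat quasi-coherent sheaves, such as the very flat ones, define model structures Quillen equivalent to the flat model structure. We give a short proof. The Čech resolution shows directly that the two structures have the same trivial objects, so the identity functor is the Quillen equivalence.

## 1. The theorem and what is new

Let $X$ be a quasi-compact semi-separated scheme with an affine open cover $U_0,\dots,U_m$, and put $R_i=\mathcal O_X(U_i)$. For nonempty $\alpha\subseteq\{0,\dots,m\}$, the intersection $U_\alpha=\bigcap_{i\in\alpha}U_i$ is affine, and its inclusion $j_\alpha\colon U_\alpha\to X$ is an affine flat morphism. Hence $j_\alpha^*$ and $j_{\alpha*}$ are exact on quasi-coherent sheaves and preserve flatness. All sheaves below are quasi-coherent, and on affine schemes we identify them with modules.

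For a class $\mathcal E$ in an abelian category we write:

- $\mathcal E^\perp$ for its right $\operatorname{Ext}^1$-orthogonal;
- $\operatorname{Ch}(\mathcal E)$ for the unbounded complexes with terms in $\mathcal E$;
- $\widetilde{\mathcal E}$ for the acyclic complexes with terms and cocycles in $\mathcal E$.

An abelian model structure is written as its triple of cofibrant, trivial and fibrant objects.

Let $\mathcal F$ be the class of flat sheaves on $X$. Gillespie's flat model structure on $\operatorname{Ch}(\operatorname{Qcoh}X)$ is
$$\mathcal M_{\mathcal F}=(\operatorname{Ch}(\mathcal F),\ \mathcal W_{\mathcal F},\ \widetilde{\mathcal F}^{\perp}).$$
Its homotopy category is the derived category of flats $\mathbf D(\operatorname{Flat}X)$ of Neeman and Murfet [G, Corollary 4.1].

Suppose that a property of modules singles out a class $\mathcal A_R$ of flat modules over each commutative ring $R$. For a scheme $Y$, let $\mathcal A(Y)$ consist of the sheaves $M$ with $M(V)\in\mathcal A_{\mathcal O(V)}$ for all affine open $V\subseteq Y$. Put $\mathcal A=\mathcal A(X)$, $\mathcal B=\mathcal A^\perp$ and $\mathcal A_i=\mathcal A_{R_i}$.

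**Theorem** (cf. [ES, Theorem 6.1]). *Assume:*

1. *The property is Zariski-local: membership in $\mathcal A(Y)$ can be tested on any affine open cover of $Y$.*
2. *Each $(\mathcal A_i,\mathcal A_i^\perp)$ is a hereditary cotorsion pair generated by a set.*
3. *If $0\to N\to A\to N\to0$ is exact, with $N$ a flat $R_i$-module and $A\in\mathcal A_i$, then $N\in\mathcal A_i$.*
4. *$j_{\alpha*}\mathcal A(U_\alpha)\subseteq\mathcal A$ for all $\alpha$.*

*Then:*

**(a)** *There is an abelian model structure $\mathcal M_{\mathcal A}=(\operatorname{Ch}(\mathcal A),\mathcal W_{\mathcal A},dg\,\mathcal B)$ on $\operatorname{Ch}(\operatorname{Qcoh}X)$, where $dg\,\mathcal B=\widetilde{\mathcal A}^\perp$.*

**(b)** *$\mathcal W_{\mathcal A}=\mathcal W_{\mathcal F}$. The identity functor $\mathcal M_{\mathcal A}\to\mathcal M_{\mathcal F}$ is a Quillen equivalence, and it induces a triangle equivalence from $\mathbf D(\mathcal A):=\operatorname{Ho}(\mathcal M_{\mathcal A})$ to $\mathbf D(\operatorname{Flat}X)$.*

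**(c)** *If $X=\operatorname{Spec}R$, then $\mathbf D(\mathcal A)$ is triangle equivalent to $\mathbf K(\operatorname{Proj}R)$.*

### Earlier results and proofs

Neeman [N] proved that $\mathbf K(\operatorname{Proj}R)\simeq\mathbf D(\operatorname{Flat}R)$. Positselski [P1] first obtained the equivalence between the derived categories of very flat and of flat sheaves, on semi-separated Noetherian schemes of finite Krull dimension.

The general theorem is due to Estrada and Slávik, and theirs is the only proof I know in this generality. It has three stages:

- Following Positselski, they glue approximations of a complex of flat sheaves, one affine open at a time.
- They restrict the cotorsion pairs to the exact category $\operatorname{Ch}(\mathcal F)$, and use the glued approximations and a further pullback argument to build a model structure there.
- They connect $\mathcal M_{\mathcal A}$ to $\mathcal M_{\mathcal F}$ by four Quillen equivalences, passing through three auxiliary exact model structures.

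More recently, Positselski [P2, Theorem 8.5] recovered the very flat case in an axiomatic setting. His axioms include a global form of Neeman's theorem and cotorsion periodicity, which for schemes come from [P1] and [PS]. For intermediate classes, his main theorem compares coderived categories and involves a second periodicity condition.

### What is new

The new part is the proof of (b) in Section 4, which uses none of the three stages. The Čech resolution builds every complex of flat sheaves, by taking kernels of epimorphisms, from complexes in $\operatorname{Ch}(\mathcal A)$ and complexes that are trivial in both model structures. Triviality and the vanishing of $\operatorname{Ext}^{>0}(-,Y)$ both pass to such kernels. These two observations give the two inclusions between $\mathcal W_{\mathcal A}$ and $\mathcal W_{\mathcal F}$.

The conclusion is also slightly sharper. We obtain a single Quillen equivalence and equality of the weak equivalences. The arguments of [ES] identify the trivial objects only in the affine case.

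Part (a) uses the same two general existence theorems as [ES]. No result of [ES] is used.

## 2. Quoted results

A cotorsion pair $(\mathcal C,\mathcal D)$ is *generated by a set* if $\mathcal D=\mathcal S^\perp$ for a set $\mathcal S$. It is *complete* if every object $M$ fits into exact sequences
$$0\to D\to C\to M\to0,\qquad 0\to M\to D'\to C'\to0$$
with $C,C'\in\mathcal C$ and $D,D'\in\mathcal D$. It is *hereditary* if $\operatorname{Ext}^{n}(\mathcal C,\mathcal D)=0$ for all $n>0$. When every object is a quotient of an object of $\mathcal C$, this is equivalent to $\mathcal C$ being closed under kernels of epimorphisms.

Here are the two existence theorems. Neither involves flatness or periodicity, and neither compares two model structures.

**Fact A** [EGPT, Corollary 3.15; Corollary 3.11 in the arXiv version]. *For each $i$, let $\mathcal E_i$ be the left class of a cotorsion pair of $R_i$-modules generated by a set. Let $\mathcal E$ be the class of sheaves $M$ with $M(U_i)\in\mathcal E_i$ for all $i$. If $\mathcal E$ contains a generator of $\operatorname{Qcoh}X$, then $(\mathcal E,\mathcal E^\perp)$ is a complete cotorsion pair generated by a set.*

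In the notation of [EGPT], take the $U_\alpha$ as vertices. At vertices other than the $U_i$, let $S_v$ consist of the cyclic modules, which imposes no condition there.

**Fact B** [G, Theorem 4.10]. *Let $(\mathcal E,\mathcal E^\perp)$ be a hereditary cotorsion pair generated by a set in a Grothendieck category, with $\mathcal E$ containing a generator. Then $(\operatorname{Ch}(\mathcal E),\operatorname{Ch}(\mathcal E)^\perp)$ and $(\widetilde{\mathcal E},\widetilde{\mathcal E}^\perp)$ are complete hereditary cotorsion pairs in the category of complexes. They define an abelian model structure $(\operatorname{Ch}(\mathcal E),\mathcal W_{\mathcal E},\widetilde{\mathcal E}^\perp)$.*

The flat model structure is the case $\mathcal E=\mathcal F$.

By Hovey's description of abelian model structures [H1, Theorem 2.2 and Lemma 5.8], the class $\mathcal W_{\mathcal E}$ is *thick*: it is closed under summands and has the two-out-of-three property for short exact sequences. Moreover,
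$$\widetilde{\mathcal E}=\operatorname{Ch}(\mathcal E)\cap\mathcal W_{\mathcal E},\qquad \operatorname{Ch}(\mathcal E)^\perp=\widetilde{\mathcal E}^\perp\cap\mathcal W_{\mathcal E}.\tag{H}$$
The cofibrations are the monomorphisms with cokernel in $\operatorname{Ch}(\mathcal E)$. The weak equivalences depend only on $\mathcal W_{\mathcal E}$: they are the composites of a monomorphism with trivial cokernel followed by an epimorphism with trivial kernel.

For part (c) only, we use the Benson–Goodearl theorem.

**Fact C** [BG, Theorem 2.5]. *If $0\to N\to P\to N\to0$ is an exact sequence of modules with $N$ flat and $P$ projective, then $N$ is projective.*

## 3. Existence of the model structure

Hypotheses (1) and (4) will be used only through their consequence
$$\mathcal A=\{M: M(U_i)\in\mathcal A_i\text{ for all }i\},\qquad j_{i*}\mathcal A_i\subseteq\mathcal A.\tag{$*$}$$
By (2), each $\mathcal A_i$ contains the free modules and is closed under direct sums, summands and kernels of epimorphisms. So $\mathcal A$ contains the free sheaves and has the same closure properties.

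Every sheaf $M$ has its functorial Čech resolution
$$0\to M\to \check C^0M\to\dots\to\check C^mM\to0,\qquad \check C^pM=\bigoplus_{|\alpha|=p+1}j_{\alpha*}j_\alpha^*M.$$
The next argument is the one used for flat sheaves in [AJL, Proposition 1.1] and [M, Proposition 3.29].

**Lemma 1.** *Every sheaf $M$ is a quotient of a sheaf in $\mathcal A$.*

*Proof.* The functor $j_{\alpha*}j_\alpha^*$ is the composite of the functors $j_{i*}j_i^*$ for $i\in\alpha$, so it preserves $\mathcal A$ by $(*)$. Hence $j_{\alpha*}$ takes free modules into $\mathcal A$.

Let $L_\alpha\to M(U_\alpha)$ be the canonical free resolution over $\mathcal O(U_\alpha)$: take the free module on the underlying set, and repeat with the kernel. It is functorial in the pair (ring, module). The complexes $\bigoplus_{|\alpha|=p+1}j_{\alpha*}L_\alpha$, for $0\le p\le m$, therefore form a double complex under the Čech differential.

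Its total complex $T$ has terms in $\mathcal A$ and vanishes in cohomological degrees above $m$. It is quasi-isomorphic to $\check C^\bullet M$, and so to $M$. Thus
$$0\to Z^0T\to T^0\to\dots\to T^m\to0$$
is exact. Taking kernels from the right gives $Z^0T\in\mathcal A$, and $Z^0T$ maps onto $H^0T=M$. ∎

**Proof of (a).** By Lemma 1, $\mathcal A$ contains a generator. By Fact A, $(\mathcal A,\mathcal B)$ is a complete cotorsion pair generated by a set. It is hereditary because $\mathcal A$ is closed under kernels of epimorphisms. Apply Fact B. ∎

## 4. The comparison

Hypothesis (3) gives
$$\operatorname{Ch}(\mathcal A)\cap\widetilde{\mathcal F}=\widetilde{\mathcal A}.\tag{P}$$
Indeed, for $P$ in the left side, take sections over $U_i$ and sum the sequences $0\to Z^nP\to P^n\to Z^{n+1}P\to0$ over all $n$. By (3), the flat module $\bigoplus_n (Z^nP)(U_i)$ lies in $\mathcal A_i$, and so do its summands. The reverse inclusion is clear.

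The next lemma is the elementary direction of Neeman's [N, Theorem 8.6]. We include the standard proof.

**Lemma 2.** *Let $K$ be a complex of flat $R$-modules such that $\operatorname{Ext}^1(P,K)=0$ for every complex $P$ of finite free modules. Then $K$ is acyclic with flat cocycles.*

*Proof.* By the equational criterion, a module is flat if and only if every map to it from a finitely presented module factors through a finite free module.

Let $f\colon N\to Z^nK$ be a map with $N$ finitely presented. Factor $N\to K^n$ as $N\xrightarrow{u}P^n\to K^n$ with $P^n$ finite free. The differential of $K$ induces a map from the finitely presented module $\operatorname{coker}u$ to $Z^{n+1}K$, so we can repeat. We obtain a complex $P=(P^n\to P^{n+1}\to\cdots)$ of finite free modules and a chain map $g\colon P\to K$, with $du=0$ and $gu=f$.

The sequence $0\to K\to\operatorname{Cone}(g)\to P[1]\to0$ splits by hypothesis, so $g=dh+hd$ for some homotopy $h$. Hence $f$ is the composite
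$$N\xrightarrow{u}P^n\xrightarrow{h}K^{n-1}\xrightarrow{d}Z^nK.$$
By the criterion, $Z^nK$ is flat. Taking $N=R$ shows that every cocycle is a coboundary. ∎

**Lemma 3.** *For each $F\in\operatorname{Ch}(\mathcal F)$ and $0\le p\le m$ there is an exact sequence of complexes*
$$0\to\check C^pF\to K_p\to P_p\to0,\qquad K_p\in\widetilde{\mathcal F}\cap\operatorname{Ch}(\mathcal A)^\perp,\quad P_p\in\operatorname{Ch}(\mathcal A).$$
*Any class of complexes that is closed under kernels of epimorphisms and contains all the $K_p$ and $P_p$ also contains $F$.*

*Proof.* It suffices to construct the sequence for one summand $j_{\alpha*}j_\alpha^*F$ of $\check C^pF$. Choose $i\in\alpha$ and put $j=j_i$. The summand equals $j_*G$, where $G$ is $F(U_\alpha)$ regarded as a complex of $R_i$-modules. The terms of $G$ are flat, since $\mathcal O(U_\alpha)$ is flat over $R_i$.

Fact B for $R_i$-modules gives an exact sequence
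$$0\to G\to K\to P\to0,\qquad K\in\operatorname{Ch}(\mathcal A_i)^\perp,\quad P\in\operatorname{Ch}(\mathcal A_i).$$
The terms of $K$ are extensions of flat modules, hence flat. By Lemma 2, $K$ is acyclic with flat cocycles.

Apply the exact functor $j_*$. Then $j_*K\in\widetilde{\mathcal F}$, and $j_*P\in\operatorname{Ch}(\mathcal A)$ by $(*)$. Since $j^*$ and $j_*$ are exact adjoint functors,
$$\operatorname{Ext}^1(C,j_*K)=\operatorname{Ext}^1(j^*C,K)=0\qquad\text{for all }C\in\operatorname{Ch}(\mathcal A).$$
This gives the required sequence.

A class as in the last assertion contains each $\check C^pF$. Taking kernels from the right in the finite Čech resolution shows that it contains $F$. ∎

**Proof of (b).** Since $\mathcal A\subseteq\mathcal F$, we have $\operatorname{Ch}(\mathcal F)^\perp\subseteq\operatorname{Ch}(\mathcal A)^\perp$ and $\widetilde{\mathcal F}^\perp\subseteq\widetilde{\mathcal A}^\perp$. We use (H) and thickness throughout.

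*Step 1: $\mathcal W_{\mathcal F}\subseteq\mathcal W_{\mathcal A}$.* First let $F\in\widetilde{\mathcal F}$. In Lemma 3, both $\check C^pF$ and $K_p$ then lie in $\widetilde{\mathcal F}\subseteq\mathcal W_{\mathcal F}$. So, by (P),
$$P_p\in\operatorname{Ch}(\mathcal A)\cap\mathcal W_{\mathcal F}=\operatorname{Ch}(\mathcal A)\cap\widetilde{\mathcal F}=\widetilde{\mathcal A}\subseteq\mathcal W_{\mathcal A}.$$
Also $K_p\in\operatorname{Ch}(\mathcal A)^\perp\subseteq\mathcal W_{\mathcal A}$. Lemma 3 gives $F\in\mathcal W_{\mathcal A}$.

Now let $M\in\mathcal W_{\mathcal F}$. Choose an exact sequence $0\to Y\to F\to M\to0$ with $F\in\operatorname{Ch}(\mathcal F)$ and $Y\in\operatorname{Ch}(\mathcal F)^\perp$. Then $Y$ lies in both $\mathcal W_{\mathcal F}$ and $\mathcal W_{\mathcal A}$. Hence $F\in\operatorname{Ch}(\mathcal F)\cap\mathcal W_{\mathcal F}=\widetilde{\mathcal F}\subseteq\mathcal W_{\mathcal A}$, and so $M\in\mathcal W_{\mathcal A}$.

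*Step 2: $\mathcal W_{\mathcal A}\subseteq\mathcal W_{\mathcal F}$.* Let $M\in\mathcal W_{\mathcal A}$. Choose an exact sequence $0\to M\to Y\to E\to0$ with $Y\in\widetilde{\mathcal F}^\perp$ and $E\in\widetilde{\mathcal F}$. Step 1 gives $E\in\mathcal W_{\mathcal A}$, so
$$Y\in\widetilde{\mathcal A}^\perp\cap\mathcal W_{\mathcal A}=\operatorname{Ch}(\mathcal A)^\perp.$$
Consider the class of complexes $C$ with $\operatorname{Ext}^n(C,Y)=0$ for all $n>0$. It contains $\widetilde{\mathcal F}$ and $\operatorname{Ch}(\mathcal A)$, because their cotorsion pairs are hereditary. It is closed under kernels of epimorphisms, so by Lemma 3 it contains $\operatorname{Ch}(\mathcal F)$. Thus $Y\in\operatorname{Ch}(\mathcal F)^\perp\subseteq\mathcal W_{\mathcal F}$. Since $E\in\mathcal W_{\mathcal F}$ too, we get $M\in\mathcal W_{\mathcal F}$.

*Conclusion.* The two model structures have the same trivial objects, hence the same weak equivalences. Every cofibration of $\mathcal M_{\mathcal A}$ is a cofibration of $\mathcal M_{\mathcal F}$. So the identity is a left Quillen functor inducing the identity of the common homotopy category, and it is therefore a Quillen equivalence. As for any Quillen equivalence of stable model categories, the derived equivalence is triangulated [H2, §§6.4 and 7.1]. ∎

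**Proof of (c).** The proofs of (a) and (b) used only $(*)$, (2) and (3). These hold for the projective $R$-modules and the one-element cover of $\operatorname{Spec}R$, with (3) given by Fact C.

Acyclic complexes with projective cocycles are projective objects of $\operatorname{Ch}(R)$. So the resulting model structure is
$$(\operatorname{Ch}(\operatorname{Proj}R),\ \operatorname{Ch}(\operatorname{Proj}R)^\perp,\ \operatorname{Ch}(R)),$$
the usual model for $\mathbf K(\operatorname{Proj}R)$ [BGH, Corollary 6.4]. The structure $\mathcal M_{\mathcal F}$ does not depend on the cover. Applying (b) twice gives
$$\mathbf D(\mathcal A)\simeq\mathbf D(\operatorname{Flat}X)\simeq\mathbf K(\operatorname{Proj}R).\qquad∎$$
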